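# Critical periods of polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the period function of a centre of $\ddot x+g(x)=0$, with $g$ a polynomial of large degree $n$, can have $(1+\delta)n$ critical points, where $\delta>0$ is an absolute constant. So the answer to the problem of Chow and Sanders on the number of critical periods is not the parameter count $n-2$, even asymptotically.

## 1 Critical periods

Let $g$ be a real polynomial with $g(0)=0$ and $g'(0)>0$, and let $V(x)=\int_0^xg$. The origin is a centre of the equation $\ddot x+g(x)=0$. We denote by $T(h)$ the period of the orbit of energy $h=\dot x^2/2+V(x)$ in the period annulus of this centre.

**Definition 1.1** *A* critical period *is a critical point of $T$. We write $N(n)$ for the supremum of the number of critical periods over all such $g$ of degree $n\ge2$.*

**Theorem 1.2** *There is $\delta>0$ such that $N(n)\ge(1+\delta)n$ for all sufficiently large $n$. For odd $n$ the examples can be taken with a global centre.*

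The problem of bounding $N(n)$ is due to Chow and Sanders [4]. Each individual $g$ has finitely many critical periods [2]. The natural candidate for the answer is $n-2$, the number of parameters in $g$ modulo scaling. It is correct for $n=2,3$ [4, 9], and it is the bound conjectured in [3] for critical periods bifurcating from the origin. Lower bounds were obtained in [5], and the best one we know of is Cen's $N(n)\ge n-2$ [1].

Theorem 1.2 is analogous to the failure of the parameter count for limit cycles of Liénard equations [7]. We do not compute $\delta$ and give no upper bound for $N(n)$. Our examples are not local at the origin, so they do not bear on the conjecture of [3].

We shall work with the derivative of order $3/2$,
$$Df(h)=\frac1{\Gamma(-3/2)}\int_0^\infty\big(f(h-t)-f(h)+tf'(h)\big)\,t^{-5/2}\,dt .$$
It is defined for continuous $f$ which are $C^2$ near $h$ and grow at most linearly at $-\infty$. It kills affine functions, and $De^{i\omega h}=(i\omega)^{3/2}e^{i\omega h}$. Dominated convergence gives

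**Lemma 1.3** *Let $f_\nu\to f$ pointwise, and in $C^2$ near $h$. If $|f_\nu(t)|\le C(1+|t|)$ for all $\nu$ and all $t\le h$, then $Df_\nu(h)\to Df(h)$.*

Let $W_V(h)$ be the distance between the two turning points of energy $h$, with $W_V=0$ for $h\le0$. At regular values of $V$ we have
$$T(h)=\sqrt2\int_0^h\frac{dW_V(t)}{\sqrt{h-t}},\qquad T'=\sqrt{2\pi}\,DW_V. \tag{1}$$

## 2 From circle maps to potentials

**Definition 2.1** *A* circle map *is an increasing smooth diffeomorphism $p$ of $\mathbf R$ with $p(x+2\pi)=p(x)+2\pi$. It has* order at most $m$ *if $p(x)-x$ is a trigonometric polynomial of degree at most $m$.*

**Theorem 2.2** *There exist integers $m,k$, circle maps $p_1,p_2$ of orders at most $m$ and $k$, and $\lambda>0$, such that $D(p_1^{-1}+\lambda p_2^{-1})$ changes sign at least $2(m+k+1)$ times on a period.*

The maps $p_1,p_2$ model the two slopes of a potential well. Their derivatives have at most $2(m+k)$ complex zeros per period, so two of the sign changes are not paid for by the degree. We prove Theorem 2.2 in Section 3. Here we deduce Theorem 1.2 from it.

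### 2.1 Pairs of polynomials

Let $p_1,p_2$ be increasing smooth bijections of $\mathbf R$, and $W=p_1^{-1}+p_2^{-1}$. By critical values we mean the values of the $p_i$ at their real critical points.

**Definition 2.3** *A* peak *of the pair is an interval $[\alpha,\beta]$, whose ends are not critical values, which either contains a critical value or satisfies $DW(\alpha)>0>DW(\beta)$.*

**Proposition 2.4** *For some $d\ge1$ there is a pair of increasing polynomials of degree $2d+1$, with equal leading coefficients, which has $2d+1$ disjoint peaks.*

*Proof.* Take the maps of Theorem 2.2. We first replace all but finitely many conjugate pairs of zeros of their derivatives by real double zeros.

Let $P$ be either of the $p_i'$. List its zeros as $a\pm ib$, $b>0$, with multiplicities, and put $s=\frac1{2\pi}\sum_{0<a\le2\pi}b^2$. Let $a_+$ be the least positive and $a_-$ the greatest non-positive of the numbers $a$. Set
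$$R_\pm(x)=\Big(\frac{x-a_\pm\mp s/2}{x-a_\pm}\Big)^2\prod\frac{(x-a)^2}{(x-a)^2+b^2},$$
where the product is over $a>0$ for $R_+$ and over $a\le0$ for $R_-$. (If $P$ is constant, put $R_\pm=1$.)

As $\operatorname{Re}x\to\mp\infty$ in the strip $|\operatorname{Im}x|\le1$, the logarithm of the product is $\pm s/x+O(|x|^{-2})$. The first factor cancels the leading term, so $R_\pm=1+O(|x|^{-2})$. Define the entire functions
$$P_K(x)=P(x)R_-(x+2\pi K)R_+(x-2\pi K),\qquad p_{i,K}(x)=p_i(0)+\int_0^xP_K .$$
In the part $|\operatorname{Re}x|\le2\pi(K-J)$ of the strip we have $p_{i,K}-p_i=O(1/J)$ for large $J$, uniformly in $K$.

On the real line, $P_K$ is at least a fixed positive multiple of $\prod_{0<a\le2\pi}\sin^2\frac{x-a}2$ times the two rational factors coming from $R_\pm$. Hence
$$\int_IP_K\ge c>0\quad\text{for every interval $I$ of length }2\pi, \tag{2}$$
with $c$ independent of $K$. This gives the growth bound of Lemma 1.3 for the inverse functions and their translates.

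So there is $J$, independent of $K$, such that the sign pattern of Theorem 2.2 holds for $D(p_{1,K}^{-1}+\lambda p_{2,K}^{-1})$ on $2K-2J$ consecutive periods free of critical values. Fix $K$ so that
$$(2K-2J)(m+k+1)>2K(m+k).$$
The pair $p_{1,K}(x),\ p_{2,K}(x/\lambda)$ then has more than $2K(m+k)$ disjoint peaks free of critical values. The two derivatives together have at most $2K(m+k)$ pairs of non-real zeros.

Next, for large $M$, divide $P_K$ by
$$\prod_{j>M}\ \prod_{0<a\le2\pi}\Big(1-\frac{(x-a)^2}{4\pi^2j^2}\Big)^2 .$$
The quotients are polynomials with the same non-real zeros, and they tend to $P_K$ locally uniformly. The divisor is at most $1$ on $[-8M,8M]$, and the quotient increases with $|x|$ beyond $2\pi(M+1)$. So (2) holds for the quotients, and the peaks survive by Lemma 1.3.

By the same lemma they survive three more changes:

- we multiply the two derivatives by factors $(1-x/R)^2$, with large $R>0$, so that they get the same degree $2d$ and the same leading coefficient;
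- we move the real double zeros slightly to make them distinct;
- we add a small constant to one polynomial to make all critical values distinct.

There are now at least $2d-2K(m+k)$ critical values, and each gives one more peak. The total exceeds $2d$. $\square$

### 2.2 Prescribing the critical values

*Proof of Theorem 1.2.* Take the pair of Proposition 2.4. After shifts of $x$ and a rescaling of $h$ we may assume that $p_i(0)=0$ and that $P_i=p_i'$ is monic. Fix $q\ge1$. For $a_j,b_j$ close to $j$ and small $\eta>0$, put
$$g(x)=x\prod_{j=1}^q\eta^{4d}\,P_1\Big(\frac{x-a_j}\eta\Big)P_2\Big(\frac{-x-b_j}\eta\Big).$$
This has degree $4dq+1$ and depends polynomially on the parameters. At $\eta=0$ it equals $x\prod_l(x-c_l)^{2d}$, where $c_l$ runs through the $2q$ points $a_j,-b_j$.

At $\eta=0$ the Lyashko–Looijenga mapping $(c_l)\mapsto(V(c_l))$ is a local diffeomorphism. As usual (cf. [11, 10]), this is checked by evaluating the parameter derivatives at the critical points. A combination $\sum\gamma_l\,\partial V/\partial c_l$ has degree at most $4dq+1$ and a double zero at $0$. If it vanishes at all the $c_l$, then it vanishes there to order $2d$, and so is zero. Its derivative is $-2d\,g\sum\gamma_l/(x-c_l)$, whence all $\gamma_l=0$.

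For $\eta=0$ and $a_j=b_j=j$ the potential is even. Let $H_j$ be its value at $\pm j$, and $\kappa_j>0$ the value of $g/(x-j)^{2d}$ at $j$. By the implicit function theorem we can choose $a_j(\eta),b_j(\eta)\to j$ so that $V(a_j)=V(-b_j)=H_j$. Then
$$V(a_j+\eta\xi)=H_j+\kappa_j\eta^{2d+1}\int_0^\xi P_1(u)e_1(u)\,du .$$
Here $e_1\to1$ smoothly on compact sets, and $e_1$ is bounded away from zero for $|\eta u|\le\frac12$. The same holds for $V(-b_j-\eta\xi)$ and $P_2$. Therefore
$$\eta^{-1}\big(W_V(H_j+\kappa_j\eta^{2d+1}t)-a_j-b_j\big)\ \longrightarrow\ W(t).$$
The left side is $O(1+|t|)$ for $t$ bounded above, uniformly in $\eta$. For $|t|\le c\eta^{-2d-1}$, with $c$ small, this follows from the lower bound on the $e_i$. For more negative $t$ the left side is $O(1/\eta)$.

By (1) and Lemma 1.3, for small $\eta$ we obtain $q(2d+1)$ disjoint energy intervals $[\alpha,\beta]$ with regular ends. In each of them either $T'(\alpha)>0>T'(\beta)$, or the integral for $T$ diverges at an interior point, which is the energy of a double zero of $g$.

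Finally we remove the double zeros, as in the cusp constructions of [1, 6]. Given $n\ge4dq+1$, replace $g$ by $g+\sigma x+\sigma^2x^n$ with small $\sigma>0$. All our intervals now belong to the period annulus of the origin, and for odd $n$ the centre is global.

As $\sigma\to0$, the values of $T$ and $T'$ at the ends converge. At the energy of a former double zero, $T\to\infty$ by Fatou's lemma. So $T$ has a local maximum inside each interval, and another critical point between any two consecutive maxima. Thus
$$N(n)\ge2q(2d+1)-1,\qquad q=\lfloor(n-1)/4d\rfloor ,$$
and any $\delta<1/2d$ will do. $\square$

## 3 Oscillation of circle maps

Theorem 2.2 follows from

**Theorem 3.1** *There exist integers $m,k$, a real trigonometric polynomial $B$ of degree at most $k$ with zero mean, and a circle map $p$ of order at most $m$, such that $Dp^{-1}+B$ changes sign at least $2(m+k+1)$ times on a period.*

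Indeed, write $B=-DF_2$ with $F_2$ a trigonometric polynomial, and put $p_1=p$, $p_2=x+F_2/\lambda$. Then $\lambda Dp_2^{-1}\to B$ as $\lambda\to\infty$.

The plan is as follows. We construct a circle map $Y_0$ such that $DY_0+B$ vanishes on $k+1$ intervals, which we call *windows*. Above each window $Y_0$ has a complex critical point. We approximate $Y_0^{-1}$ by a map of order at most $m$, with an error that is exponentially small inside the windows. Each critical point adds one full oscillation to this error. As $D$ is not local, the error outside the windows would swamp the error inside them. A fixed point argument compensates for this.

We fix a small $\varepsilon>0$, then a large $L$, then a large $k$, and finally let $m\to\infty$. The letters $C,c$ now denote positive absolute constants. The symbols $O$ and $o$ refer to $m\to\infty$ and may depend on all earlier choices. Periodic means $2\pi$-periodic.

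### 3.1 Two lemmas

Let $\mathcal A$ be the space of bounded periodic holomorphic functions in the upper half-plane which are smooth up to the real axis.

**Lemma 3.2** *Let $\Psi,\chi\in\mathcal A$ and $|\Psi'|\le1/8$. For even $m$ there are polynomials $U$ in $e^{iz}$, of degree at most $m$, such that $U=e^{m\Psi+\chi}(1+o(1))$ uniformly in $\operatorname{Im}z\ge0$.*

*Proof* (cf. [12]). Put $l=m/2$, $f=m\Psi+\chi$ and $\theta(x)=x-\operatorname{Im}f(x)/l$. For large $m$ this is a circle map with $\theta'\ge\frac12$, and its derivatives are bounded uniformly in $m$.

Let $x_1,\dots,x_{2l}$ be the zeros of $\sin(l\theta+\alpha)$ in a period. The points $\theta(x_j)$ are equally spaced, so
$$\prod_j2\sin\frac{\theta(x)-\theta(x_j)}2=\pm2\sin(l\theta(x)+\alpha).$$
The function $\log\big(\sin\frac{x-t}2\big/\sin\frac{\theta(x)-\theta(t)}2\big)$ is smooth and periodic in $t$. By the trapezoidal rule in the variable $\theta(t)$, its sum over $t=x_j$ is
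$$\frac l\pi\int_0^{2\pi}\log\Big|2\sin\frac{x-t}2\Big|\,\theta'(t)\,dt+o(1)=\operatorname{Re}f(x)+\mathrm{const}+o(1).$$
Here we used $\log|2\sin(u/2)|=-\sum_{\nu\ge1}\cos(\nu u)/\nu$.

So a constant multiple of $\prod_j\sin\frac{x-x_j}2$, a trigonometric polynomial of degree $l$, equals $e^{\operatorname{Re}f}\sin(l\theta+\alpha)(1+o(1))$. Combining $\alpha=0$ and $\alpha=\pi/2$ gives one equal to $e^{f-ilx}(1+o(1))$. Multiply it by $e^{ilx}$ and apply the maximum principle. $\square$

Let $a_0=t_+^{-5/2}/\Gamma(-3/2)$ be the convolution kernel of $D$.

**Lemma 3.3** *There is a smooth function $\kappa$ on $\mathbf C$, real on $\mathbf R$, such that*

- *$\kappa=0$ for $\operatorname{Re}z\le0$, and $\kappa$ is holomorphic for $\operatorname{Re}z>3$;*
- *$|\kappa|+|\nabla\kappa|\le C(1+|\operatorname{Re}z|)^{-2}$;*
- *the distribution $a=a_0-a_0*\kappa$ on $\mathbf R$ is supported in $[0,1]$.*

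*Proof.* Choose a real distribution $a$ supported in $[0,\frac12]$, equal to $a_0$ near $0$, smooth for $t>0$, and annihilating $1,t,t^2$. On $\mathbf R$ put $\kappa=(a_0-a)*t_+^{1/2}/\Gamma(3/2)$. For $t>1$ we have $\kappa(t)=-\langle a,(t-\cdot)^{1/2}\rangle/\Gamma(3/2)$. This extends holomorphically to $\operatorname{Re}z>1$ and decays there like $|z|^{-5/2}$. Patch this extension to $\kappa(\operatorname{Re}z)$ over $2\le\operatorname{Re}z\le3$. $\square$

### 3.2 A circle map with many windows

Put $\Lambda(\tau)=\tau+e^\tau-1$.

**Lemma 3.4** *Fix $L$. For large $k$ there exist a circle map $Y_0$, a real trigonometric polynomial $B$ of degree at most $k$ with zero mean, points $h_j$ with images $x_j=Y_0(h_j)$, and numbers $\Delta_j,\ell_j>0$, $j=1,\dots,k+1$, such that:*

*(a) the windows $I_j=\{|h-h_j|\le(L+2)\Delta_j\}$ are disjoint modulo $2\pi$, and $DY_0+B=0$ on them;*

*(b) the functions $(Y_0(h_j+\Delta_j\tau)-x_j)/\ell_j$ are holomorphic in $|\tau|<L+10$ and tend there to $\Lambda$ as $k\to\infty$, uniformly in $\tau$ and $j$;*

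*(c) the intervals $|x-x_j|\le k\ell_j/3$ are disjoint modulo $2\pi$.*

*Proof.* Put
$$F(h)=(2\sin(h/2))^{2k},\qquad h_j=8^{-j}h_0,\qquad \Delta_j=h_j/2k,\qquad c_j=F(h_j),$$
where $h_0>0$ is small depending on $k$. Let $Z$ be the periodic function given on $(-2\pi,2\pi)$ by
$$Z(h)=h_+^{-1/2}+Z_0(h),\qquad Z_0(h)=\sum_{l\ge1}\big((h+2\pi l)^{-1/2}-(2\pi l)^{-1/2}\big).$$
We have $\int_0^{2\pi}Ze^{-i\nu h}dh=\sqrt\pi\,(i\nu)^{-1/2}$ for $\nu\ne0$. So if $\beta$ is smooth and periodic with zero mean, then $D$ sends a primitive of the periodic convolution $Z*\beta$ to $\sqrt\pi\,\beta$.

Take a smooth $\beta_j^0\ge0$ supported in $[h_j/4,h_j/2]$, normalised so that
$$f_j(h)=\int(h-t)_+^{-1/2}\beta_j^0(t)\,dt$$
equals $c_j$ at $h_j$.

The functions $1,Z_0,Z_0',\dots,Z_0^{(2k-1)}$ are linearly independent on any subinterval, because of their singularities at $-2\pi$. So we can add to $\beta_j^0$ a smooth function supported in $[2,3]$, bounded by $C_kc_j$, such that the sum $\beta_j$ has zero mean and
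$$R_j(h)=\int Z_0(h-t)\beta_j(t)\,dt$$
vanishes to order $2k$ at $0$. Here $C_k$ depends only on $k$.

On $[-1,1]$ we have $Z*\beta_j=f_j+R_j$, and $|R_j|\le C_kc_j|F|$ in the complex unit disc. On the rest of the circle $|Z*\beta_j|\le C_kc_jF$. Choose $h_0$ so that $C_k\sum c_j<1/k$. Define
$$Y_0'=A\Big(F+\sum_jZ*\beta_j+c_{k+1}/k\Big),$$
with the constant $A>0$ chosen to give mean $1$. This function is positive. Let $B$ be $-D$ of a primitive of $AF$, and $\ell_j=Ac_j\Delta_j$.

Then $DY_0+B=A\sqrt\pi\sum\beta_j$, which gives (a).

At $h=h_j+\Delta_j\tau$ we have $F/c_j\to e^\tau$ and $f_j/c_j\to1$. Also $f_i=0$ there for $i<j$, while $|f_i|\le c_i$ for $i>j$, and $\sum_{i>j}c_i/c_j\to0$. This gives (b).

Finally, $Y_0'\ge Ac_j$ on $[h_j/2,h_j]$, so $x_j-x_{j+1}\ge k\ell_j>k\ell_{j+1}$. The remaining gap on the circle exceeds $A>k\ell_1$. This gives (c). $\square$

### 3.3 The weight and the contour

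The function $\Lambda$ has a Morse critical point at $i\pi$, with value $-2+i\pi$. So $Y_0$ has a Morse critical point $h_j^*$ near $h_j+i\pi\Delta_j$. Its value $v_j$ is near $x_j+(-2+i\pi)\ell_j$.

Fix a smooth $\psi_*$ supported in $[-1,1]$, with $0\le\psi_*\le\psi_*(0)=1$. Let $\psi$ be the periodic extension of
$$\sum_j\alpha_j\ell_j\,\psi_*\Big(\frac{x-x_j}{L\ell_j}\Big),$$
and let $\Psi\in\mathcal A$ satisfy $\operatorname{Re}\Psi=-\psi$ on $\mathbf R$.

By the formula for the conjugate function, the $j$th term contributes at most $C|\alpha_j|/L$ to $|\Psi'|$ on $\mathbf R$. At distance $R\ge2L\ell_j$ from $x_j+2\pi\mathbf Z$ it contributes at most $C|\alpha_j|L\ell_j^2/R^2$. So by (c), for large $L$ and then large $k$,
$$|\Psi'|\le C\Big(\frac1L+\frac Lk\Big)\max|\alpha_j|\le\frac{\varepsilon^2}4\max|\alpha_j| .$$

Put $G(z)=-iz+\Psi(z)$. We choose the $\alpha_j$ so that $\operatorname{Re}G(v_j)=0$ for all $j$, that is,
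$$\alpha_j-\operatorname{Re}\big(\Psi(v_j)-\Psi(x_j)\big)/\ell_j=\operatorname{Im}v_j/\ell_j .$$
As $|v_j-x_j|\le4\ell_j$, the matrix of this linear system is within $\varepsilon^2$ of the identity in the $\ell^\infty$ operator norm. Hence the solution exists and satisfies
$$|\alpha_j-\pi|\le C\varepsilon^2,\qquad\psi\ge0,\qquad|\Psi'|\le\varepsilon^2 .$$

Let $\gamma_0(u)$ be $\pi-u$ for $|u|\le\pi/2$, continued by the constants $3\pi/2$ on the left and $\pi/2$ on the right. From $\operatorname{Im}\Lambda(u+is)=s+e^u\sin s$ one checks, for $0\le s\le\gamma_0(u)$, that
$$\operatorname{Im}\Lambda(u+is)\ge s\Lambda'(u)/6,\qquad|\Lambda(u+is)-\Lambda(u)|\le s\Lambda'(u),$$
and also that
$$\operatorname{Im}\Lambda(u+i\gamma_0(u))\ge\pi+c\min(u^2,1). \tag{3}$$

Choose a positive, periodic, continuous and piecewise linear function $\gamma$. On $I_j$ we require $\gamma(h_j+\Delta_ju)=\Delta_j(\gamma_0(u)+e_j)$, where the small constant $e_j$ puts $h_j^*$ on the graph. Let $\Omega=\{t+i\sigma:0\le\sigma\le\gamma(t)\}$, and let $\Gamma$ be its upper boundary. Integrals over $\Omega$ and $\Gamma$ are taken over one period.

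We extend $Y_0$ to $\Omega$ as follows. Over $|t-h_j|\le(L+1)\Delta_j$ we use the holomorphic extension. Outside the windows we use $Y_0(t)+i\sigma Y_0'(t)$. In between we take a convex combination of the two, with a coefficient depending smoothly on $t$. For large $k$,
$$\operatorname{Im}Y_0(t+i\sigma)\ge\sigma Y_0'(t)/7,\qquad|Y_0(t+i\sigma)-Y_0(t)|\le2\sigma Y_0'(t). \tag{4}$$
Moreover $\bar\partial Y_0/\sigma$ is bounded, and $\psi(Y_0(t))=0$ outside the intervals $|t-h_j|\le(L+1)\Delta_j$.

**Lemma 3.5** *On $\Gamma$ the function $\operatorname{Re}G\circ Y_0$ is positive except at the points $h_j^*$. There it has non-degenerate minima equal to $0$.*

*Proof.* By (4),
$$\operatorname{Re}G(Y_0(h))\ge(1-14\varepsilon^2)\operatorname{Im}Y_0(h)-\psi(Y_0(\operatorname{Re}h)).$$
This is positive where the last term vanishes. By (3) and the bound on $\alpha_j$, it is also positive over $I_j$ at distance at least $c\Delta_j$ from $h_j^*$, once $\varepsilon$ is small and $k$ is large.

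Nearer to $h_j^*$, write $h=h_j^*+(1-i)\Delta_ju$. Then $(Y_0(h)-v_j)/(i\ell_ju^2)$ is close to $1$. Since $|G'+i|\le\varepsilon^2$, so is $(G(Y_0(h))-G(v_j))/(\ell_ju^2)$. $\square$

### 3.4 Approximation

From now on $m$ runs through a sequence of even numbers along which $e^{-mG(v_j)}\to1$ for all $j$. Such a sequence exists by Dirichlet's theorem. For $\chi\in\mathcal A$, to be chosen below, take $U$ from Lemma 3.2 and put
$$\Pi(z)=e^{-imz}U(z)=e^{mG(z)+\chi(z)}(1+o(1)).$$
Define also
$$\mu(t)=\varepsilon mY_0'(t),\qquad w(t)=m^{-3/2}\,Y_0'(t)\,\big|e^{m\Psi+\chi}\big|(Y_0(t)).$$

Let $\mathcal B$ be the set of real continuous periodic functions $\rho$ with $|\rho|\le2w$. For $\rho\in\mathcal B$ and $h\in\Omega$, set
$$S\rho(h)=\int_{\mathbf R}\mu(t)\,\kappa\big(\mu(t)(h-t)\big)\rho(t)\,dt,\qquad Y=Y_0-S\rho .$$
All estimates below are uniform in $\rho$. By Lemma 3.3, $S\rho=O(m^{-3/2})$ and $\nabla S\rho=O(m^{-1/2})$. So $Y$ is a circle map on $\mathbf R$, and it satisfies (4) with $8$ and $3$ in place of $7$ and $2$.

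We shall need the Cauchy kernel and the reciprocal of a Blaschke product:
$$K_z(x)=\frac1{e^{i(x-z)}-1},\qquad b(x)=\prod_{j=1}^{k+1}\frac{1-\overline{e^{iv_j}}\,e^{ix}}{e^{ix}-e^{iv_j}}=b_0+\sum_jb_jK_{v_j}(x).$$
Here $b_j\ne0$ for $j\ge1$. On $\mathbf R$ we have $|b|=1$, and the winding number of $b$ is $-(k+1)$.

**Proposition 3.6** *Given $M$, one can choose $\chi$ with $\operatorname{Re}\chi\circ Y_0\ge M$ outside the windows, so that the following holds for large $m$. To each $\rho\in\mathcal B$ one can assign, continuously, a circle map $p$ of order at most $m$ with*
$$\big|Y^{-1}-p-m^{-3/2}\operatorname{Re}(\Pi b)\big|\le C\varepsilon\,m^{-3/2}|\Pi|\quad\text{on }\mathbf R. \tag{5}$$

*Proof.* We use the method of pseudoanalytic extension [8]. For $\nu\ge1$, the coefficient of $e^{-i\nu x}$ in $Y^{-1}(x)-x$ is
$$\frac i{2\pi\nu}\int_0^{2\pi}e^{i\nu Y}dh=\frac i{2\pi\nu}\int_\Gamma e^{i\nu Y}dh-\frac i\pi\iint_\Omega e^{i\nu Y}\,\bar\partial Y\,dt\,d\sigma,$$
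by integration by parts and Stokes' formula. Since $K_z(x)=\sum_{\nu\ge1}e^{i\nu(z-x)}$, Abel summation gives
$$Y^{-1}(x)-x=\mathrm{const}+2\operatorname{Re}\Big(\frac i{2\pi}\int_\Gamma\int_0^\infty K_{Y(h)+is}(x)\,ds\,dh-\frac i\pi\iint_\Omega K_{Y(h)}(x)\,\bar\partial Y\,dt\,d\sigma\Big). \tag{6}$$
The singularity in the last integral is integrable by (4).

If $Q$ is a trigonometric polynomial of degree at most $m$ with $Q(z)\ne0$, then $K_z(x)\big(1-Q(x)/Q(z)\big)$ is also a trigonometric polynomial of degree at most $m$. Let $E_1,E_2$ be the two terms in the bracket in (6), with each $K_z(x)$ multiplied by $Q(x)/Q(z)$. We take
$$Q=\Pi\ \text{ in }E_1,\qquad Q(x)=\Pi(x)\,\frac2m\sum_{0\le\nu<m/2}e^{i\nu(x-z)}\ \text{ in }E_2 .$$
Then
$$p=Y^{-1}-2\operatorname{Re}(E_1+E_2)-m^{-3/2}\operatorname{Re}(b_0\Pi)$$
is $x$ plus a trigonometric polynomial of degree at most $m$. It depends continuously on $\rho$.

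*The term $E_1$.* We have $mG(Y+is)=mG(Y_0+is)+o(1)$ and $\operatorname{Re}G(z+is)\ge\operatorname{Re}G(z)+s/2$. Apply Laplace's method, first at the endpoint $s=0$ and then at the saddle points $h_j^*$, using Lemma 3.5. This gives
$$E_1(x)=m^{-3/2}\,\Pi(x)\Big(\sum_jA_je^{-\chi(v_j)}K_{v_j}(x)+o(1)\Big).$$
The constants $A_j\neq0$ do not depend on $\chi$ or $\rho$.

Choose $\chi$ so that $2A_je^{-\chi(v_j)}=b_j$ for all $j$, and $\operatorname{Re}\chi\circ Y_0\ge M$ outside the windows. In the variable $e^{iz}$, these conditions are imposed on a proper closed subset of the unit circle and at finitely many interior points. This compact set has connected complement. So by Runge's theorem with interpolation we may take $\chi$ to be a polynomial in $e^{iz}$.

*The term $E_2$.* For $h=t+i\sigma$ put $z=Y(h)$, $\xi=Y(t)$ and $\eta=\sigma Y_0'(t)$. Thus $\operatorname{Im}z\ge\eta/8$ and $|z-\xi|\le3\eta$.

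The integral for $\bar\partial S\rho(h)$ involves only points within $4/\mu(t)$ of $t$. There $\mu$ and $w$ are at most twice their values at $t$, because $|\Psi'|\le\varepsilon^2$. So $|\bar\partial S\rho(h)|\le C\mu(t)w(t)$. Where $\bar\partial Y_0\ne0$, it is $O(\eta)$, and $|U(Y_0(t))|$ is bounded below. Altogether, for large $m$,
$$|\bar\partial Y(h)|\le C\varepsilon\,m^{-1/2}(1+m\eta)\,Y_0'(t)^2\,|U(Y_0(t))| .$$
We also have $|U(z)|\ge c\,|U(Y_0(t))|e^{-4\varepsilon^2m\eta}$ and
$$\Big|\frac{Q(x)}{Q(z)}\Big|\le\Big|\frac{U(x)}{U(z)}\Big|\,e^{-m\operatorname{Im}z/2}\min\Big(1,\frac{4|K_z(x)|}m\Big).$$
Finally $|K_z(x)|\le C/R$, where $R$ is the distance from $\xi+i\eta$ to $x+2\pi\mathbf Z$, and $Y_0'(t)^2\,dt\,d\sigma\le2\,d\xi\,d\eta$. Hence
$$|E_2(x)|\le C\varepsilon\,m^{-1/2}|U(x)|\iint_{\eta>0}(1+m\eta)\,e^{-m\eta/20}\min\Big(\frac1R,\frac1{mR^2}\Big)d\xi\,d\eta .$$
By scaling, the integral over a period is at most $C/m$. This proves (5).

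It remains to see that $p'>0$. We have $p-Y_0^{-1}=O(m^{-3/2})$. Apply Bernstein's inequality to the difference between $p(x)-x$ and the $m$th Fourier sum of the smooth function $Y_0^{-1}(x)-x$. It shows that $p'\to(Y_0^{-1})'$ uniformly. $\square$

### 3.5 The fixed point

*Proof of Theorem 3.1.* Let $\Theta(t)$ be the value at $x=Y_0(t)$ of
$$mx-\operatorname{Im}(m\Psi+\chi)(x)-\arg b(x).$$
It increases by $2\pi(m+k+1)$ over a period, and $|\Theta'/(mY_0')-1|\le2\varepsilon^2$ for large $m$.

Evaluate (5) at $x=p^{-1}(t)=Y_0(t)+O(m^{-3/2})$. The mean value theorem gives
$$\big|p^{-1}-Y-w\cos\Theta\big|\le C\varepsilon w. \tag{7}$$
So for small $\varepsilon$, the map $\rho\mapsto p^{-1}-Y$ sends $\mathcal B$ to itself. It is continuous in the uniform norm, and its image is bounded in $C^1$. By Schauder's theorem it has a fixed point $\rho$. For this $\rho$ we have $p^{-1}=Y_0+\rho-S\rho$, so that
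$$Dp^{-1}+B=(DY_0+B)+D(\rho-S\rho). \tag{8}$$
By Lemma 3.3, in the sense of distributions,
$$D(\rho-S\rho)(h)=\int\mu(t)^{5/2}\,a\big(\mu(t)(h-t)\big)\rho(t)\,dt .$$
This depends only on the values of $\rho$ near $h$.

Fix a non-zero even smooth function $\varphi\ge0$ supported in $[-1,1]$, and put $\varphi_1=\int\varphi(v)\cos v\,dv>0$. Let $t_0$ be one of the $2(m+k+1)$ points in a period at which $\Theta+3\pi/4\in\pi\mathbf Z$, and put $\omega=mY_0'(t_0)$. The integral of $D(\rho-S\rho)$ against $\omega\varphi(\omega(h-t_0))$ is
$$\omega^{3/2}\int\rho(t_0+v/\omega)\,\Phi(v)\,dv+o\big(\omega^{3/2}w(t_0)\big),\qquad\Phi(v)=\varepsilon^{3/2}\big\langle a(s),\varphi(v+s/\varepsilon)\big\rangle . \tag{9}$$

The function $\Phi$ is supported in $[-1-1/\varepsilon,1]$. We can also write it as
$$\Phi(v)=\varphi^*(v)-\int\kappa(s)\varphi^*(v+s/\varepsilon)\,ds,\qquad\varphi^*(v)=\langle a_0,\varphi(v+\cdot)\rangle,$$
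and $\varphi^*$ is integrable. Hence $\|\Phi\|_{L^1}\le C$ and
$$\int e^{iv}\Phi(v)\,dv=e^{3\pi i/4}\varphi_1\Big(1-\int\kappa(s)e^{-is/\varepsilon}ds\Big).$$
The last integral is at most $C\varepsilon$ in modulus, since $\kappa'$ is integrable.

On the support of $\Phi$, (7) and the bound $|\Psi'|\le\varepsilon^2$ give
$$\big|\rho(t_0+v/\omega)-w(t_0)\cos(\Theta(t_0)+v)\big|\le C\varepsilon\,w(t_0).$$
So for small $\varepsilon$ the quantity (9) has the sign of $\cos(\Theta(t_0)+3\pi/4)=\pm1$. Its modulus is at least
$$\tfrac12\varphi_1\,\omega^{3/2}w(t_0)=\tfrac12\varphi_1\,Y_0'(t_0)^{5/2}\,\big|e^{m\Psi+\chi}\big|(Y_0(t_0)).$$

If the test function is supported in a window, the first term on the right of (8) contributes nothing. Otherwise $\psi(Y_0(t_0))=0$ and $\operatorname{Re}\chi(Y_0(t_0))\ge M-1$. The function $DY_0+B$ was fixed before $M$, so for large $M$ its contribution is smaller than (9).

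Thus the integrals of $Dp^{-1}+B$ against these $2(m+k+1)$ non-negative test functions alternate in sign. Consecutive points $t_0$ are more than $3/\omega$ apart, so the supports are disjoint. This proves Theorem 3.1, and with it Theorems 2.2 and 1.2. $\square$

## References

[1] X. Cen, *New lower bound for the number of critical periods for planar polynomial systems*, J. Differential Equations 271 (2021), 480–498; arXiv:2005.02195.

[2] C. Chicone, F. Dumortier, *Finiteness for critical periods of planar analytic vector fields*, Nonlinear Anal. 20 (1993), 315–335.

[3] C. Chicone, M. Jacobs, *Bifurcation of critical periods for plane vector fields*, Trans. Amer. Math. Soc. 312 (1989), 433–486.

[4] S.-N. Chow, J. A. Sanders, *On the number of critical points of the period*, J. Differential Equations 64 (1986), 51–66.

[5] A. Cima, A. Gasull, P. R. da Silva, *On the number of critical periods for planar polynomial systems*, Nonlinear Anal. 69 (2008), 1889–1903.

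[6] P. De Maesschalck, J. Torregrosa, *Critical periods in planar polynomial centers near a maximum number of cusps*, J. Differential Equations 380 (2024), 181–197.

[7] F. Dumortier, D. Panazzolo, R. Roussarie, *More limit cycles than expected in Liénard equations*, Proc. Amer. Math. Soc. 135 (2007), 1895–1904.

[8] E. M. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. 60 (1993), 45–70.

[9] L. Gavrilov, *Remark on the number of critical points of the period*, J. Differential Equations 101 (1993), 58–65.

[10] V. Goryunov, *Functions on space curves*, arXiv preprint, 1997.

[11] E. Looijenga, *The complement of the bifurcation variety of a simple singularity*, Invent. Math. 23 (1974), 105–116.

[12] V. Totik, *Weighted approximation with varying weight*, Lecture Notes in Math. 1569, Springer, 1994.
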